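# The multigraded regularity of powers of an ideal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cutkosky–Herzog–Trung and Kodiyalam proved that the Castelnuovo–Mumford regularity of $I^n$ is eventually linear in $n$. We prove the corresponding exact theorem for Maclagan–Smith regularity on every smooth projective toric variety. For large $n$, the region $\operatorname{reg}(I^n)$ is the set of lattice points of $nP$, for an explicit rational polyhedron $P$, with finitely many periodic layers parallel to faces removed. We also give a finite algorithm for the whole regularity region of a finitely generated module. Both results follow from a description of regularity by the homology of one finite free complex, which extends an idea of Chardin and Holanda.

## 1. Introduction

Let $X$ be a smooth projective toric variety of positive dimension over a field $k$. Put $G=\operatorname{Pic}X$, and let $S$ be the $G$-graded Cox ring, with irrelevant ideal $B$. Let $\mathcal N\subset G$ be the monoid of nef classes, with minimal generators $c_1,\dots,c_r$ and real cone $\mathcal N_{\mathbb R}$. We order $G$ by $\mathcal N$. For $\lambda\in\mathbb N^r$ write $\lambda c=\sum\lambda_jc_j$ and $|\lambda|=\sum\lambda_j$. All modules, and all ideals other than points of a spectrum, are graded.

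Following Maclagan and Smith [MS], a module $M$ is *$d$-regular* if for every $b\in d+\mathcal N$:

- **(R0)** $H^0_B(M)_{b+c_j}=0$ for all $j$;
- **(R1)** $H^1_B(M)_b=0$;
- **(R2)** $H^{|\lambda|}(X,\widetilde M(b-\lambda c))=0$ whenever $1\le|\lambda|\le\dim X$.

The set of such $d$ is $\operatorname{reg}M\subset G$. The regularity of a sheaf is defined by (R2) alone.

On projective space, $\operatorname{reg}(I^n)$ is a half-line whose endpoint is eventually linear in $n$ [CHT, K]. We determine the eventual form of $\operatorname{reg}(I^n)$ for general $X$.

### Previous results

- Bruce, Cranton Heller and Sayrafi [BCS2] proved
$$nq_1+a+\operatorname{reg}S\ \subset\ \operatorname{reg}(I^n)\ \subset\ nq_2+\mathcal N.$$
Here $a$ is fixed, and $q_1,q_2$ are upper and lower bounds for the degrees of the generators of $I$. To my knowledge this is the best general result on $\operatorname{reg}(I^n)$. The gap between the bounds grows linearly unless $I$ is generated in one degree.
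- The same authors and Seceleanu [BCSS] treated powers of ideal *sheaves*. Extending [CEL], they showed that the rescaled regions converge to a convex "Seshadri region", which need not be a rational polyhedron. This does not determine $\operatorname{reg}(I^n)$, even to first order (see §6). They also note that no finite algorithm for multigraded regularity is known.
- Hà–Strunk [HS] proved eventual linearity of the resolution regularity vector, and Bagheri–Chardin–Hà [BCH] described the eventual shape of multigraded Betti tables of powers. However, Betti numbers do not determine multigraded regularity [BCS1].
- On products of projective spaces, for $H^0_B(M)=0$, one can test whether a *given* $d$ lies in $\operatorname{reg}M$ by resolving $M_{\ge d}$ [BCS1].

### New results

**Theorem A.** *Let $I\subset S$ be an ideal and $M$ a finitely generated module with $H^0_B(M)=0$ and $I^nM\neq0$ for all $n$. Twist $M$ so that its generators have nef degrees. Then there are*

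- *a full-dimensional rational polyhedron $P\subset G_{\mathbb R}$ with $P+\mathcal N_{\mathbb R}=P$,*
- *an integer $h\ge1$, and*
- *finitely many triples $(d_\alpha,n_\alpha,F_\alpha)$, with $d_\alpha\in G$, $n_\alpha\in\mathbb Z$ and $F_\alpha$ a nonempty proper face of $P$,*

*such that for all $n\gg0$*
$$\operatorname{reg}(I^nM)=(nP\cap G)\ \setminus\bigcup_{\alpha:\ n\equiv n_\alpha\ (\mathrm{mod}\ h)}\Big(d_\alpha+\big((n-n_\alpha)F_\alpha\cap hG\big)\Big).\tag{1}$$
*In particular, for some $a\in G$ and all $n\gg0$,*
$$(a+nP)\cap G\ \subset\ \operatorname{reg}(I^nM)\ \subset\ nP,\tag{2}$$
*and $\frac1n(\operatorname{reg}(I^nM)+\mathcal N_{\mathbb R})$ is at Hausdorff distance $O(1/n)$ from $P$.*

The theorem applies to $M=S$ and every nonzero ideal. The polyhedron, given by (5) below, replaces the classical slope, and the removed layers replace the constant term. Examples in §6 show that $P$ can have non-integral vertices and that $h>1$ can be necessary.

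**Corollary B.** *Let $I\ne0$ and $M=S$.*

1. *The recession cone of $P$ is $\mathcal N_{\mathbb R}$.*
2. *The number of minimal elements of $\operatorname{reg}(I^n)$ is eventually a quasi-polynomial in $n$. It grows as $\Theta(n^\kappa)$, where $\kappa$ is the largest dimension of a bounded face of $P$.*
3. *If $I$ is generated in one degree $\gamma$, then $\operatorname{reg}(I^{n+1})=\gamma+\operatorname{reg}(I^n)$ for $n\gg0$.*

A subset of a lattice is *semilinear* if it is a finite union of translates of finitely generated monoids. In statements about algorithms, $k$ is a computable field.

**Theorem C.** *Let $M$ be any finitely generated module.*

1. *The set $\operatorname{reg}M$ is semilinear, and a finite algorithm computes it from a presentation of $M$. The same holds for the regularity of an ideal sheaf.*
2. *For ideals $I_1,\dots,I_p$, the set of $(d,n_1,\dots,n_p)\in G\times\mathbb N^p$ with $d\in\operatorname{reg}(I_1^{n_1}\cdots I_p^{n_p}M)$ is semilinear and computable.*
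3. *The set of $(d,n)\in G\times\mathbb N$ with $d\in\operatorname{reg}(M/I^nM)$ is semilinear.*

Part 1 gives a finite description even when $\operatorname{reg}M$ has infinitely many minimal elements, which does happen [BCS2].

### Method

Write $\operatorname{Deg}E=\{b:E_b\neq0\}$ for a graded module $E$. On a product of projective spaces, Chardin and Holanda [CH] showed that the degrees of $H^*_B(M)$, after closing downward, are determined by Koszul homology on the separate groups of variables. Koszul homology is finitely generated when $M$ is, while local cohomology usually is not.

Their invariant forgets the cohomological index, so it does not give regularity. We recover the index and extend the principle to all $X$.

**Theorem D.** *There is an explicit bounded complex $T$ of finitely generated free $S$-modules, depending only on $X$, with the following property. For every graded module $M$, the module $\Phi(M)=H^0(T\otimes_SM)$ is $B$-torsion, and*
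$$G\setminus\operatorname{reg}M=\operatorname{Deg}\Phi(M)-\mathcal N.$$

We use these standard facts [CLS, EMS]. Here $x_i$ denotes a variable of $S$.

- **(T1)** The cone $\mathcal N_{\mathbb R}$ is full-dimensional, its interior is the ample cone, and the degrees of the variables span a pointed cone. For $c\in\mathcal N$ we have $B\subset\sqrt{(S_c)}$, with equality if $c$ is ample. Moreover $\mathcal N_{\mathbb R}=\bigcap_{\mathfrak p\not\supset B}\operatorname{cone}\{\deg x_i:x_i\notin\mathfrak p\}$.
- **(T2)** The map $\widehat X=\operatorname{Spec}S\setminus V(B)\to X$ is a Zariski locally trivial torsor under $\operatorname{Hom}(G,\mathbb G_m)$.
- **(T3)** We have $H^{i+1}_B(M)_b=H^i(X,\widetilde M(b))$ for $i\ge1$, and there is an exact sequence
$$0\to H^0_B(M)_b\to M_b\to H^0(X,\widetilde M(b))\to H^1_B(M)_b\to0.$$

## 2. A complex that detects regularity

Put $V_j=S_{c_j}$ and $B_j=(V_j)\subset S$. Since $\sum c_j$ is ample, (T1) gives $\sqrt{B_1\cdots B_r}=B$. Let $K_j$ be the cohomological Koszul complex on a basis of $V_j$, so
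$$K_j^p={\textstyle\bigwedge^p}V_j^*\otimes_kS(pc_j).$$
If $g\in B$ is a monomial, then $V_j$ generates the unit ideal of $S_g$. Hence $(K_j)_g$ is split exact.

The next proposition is the toric form of the Chardin–Holanda principle.

**Proposition 2.1.** *For a graded module $M$ and $d\in G$, the following are equivalent.*

*(a) $H^i_B(M)_b=0$ for all $i$ and all $b\in d+\mathcal N$.*

*(b) $H^i(K_j\otimes M)_b=0$ for all $i,j$ and all $b\in d+\mathcal N$.*

When these hold, we call $M$ *acyclic from $d$*.

*Proof.* Assume (a). Let $\check C$ be the Čech complex of $M$ on monomial generators of $B$, with $\check C^0=M$. The complex $K_j\otimes\check C^p$ is exact for $p\ge1$. So the total complex of $K_j\otimes\check C$ is quasi-isomorphic to $K_j\otimes M$. In degree $b$, the other spectral sequence of this double complex has first page
$${\textstyle\bigwedge^p}V_j^*\otimes H^i_B(M)_{b+pc_j}.$$
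These terms vanish for $b\in d+\mathcal N$, which gives (b).

Assume (b). For nonempty $J\subset\{1,\dots,r\}$, consider the $G$-graded polynomial ring $R=\operatorname{Sym}(\bigoplus_{j\in J}V_j)$ and the ideal $\mathfrak m$ of its variables. Under the natural map $R\to S$, this ideal extends to $B_J=\sum_{j\in J}B_j$.

The complex $\bigotimes_{j\in J}K_j\otimes M$ computes $\operatorname{Ext}_R^*(k,M)$. Fix $j\in J$. This complex has a finite filtration whose quotients are sums of cohomological shifts of complexes $(K_j\otimes M)(c)$ with $c\in\mathcal N$. Thus $\operatorname{Ext}_R^*(k,M)$ vanishes on $d+\mathcal N$.

Each $R/\mathfrak m^e$ has a finite filtration with quotients $k(-c)$, $c\in\mathcal N$. Also $\operatorname{Ext}^i_R(k(-c),M)_b=\operatorname{Ext}^i_R(k,M)_{b+c}$. Therefore
$$H^i_{B_J}(M)=\varinjlim_e\operatorname{Ext}^i_R(R/\mathfrak m^e,M)$$
vanishes on $d+\mathcal N$ for all $i$.

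We claim the same vanishing for every product $B_{J_1}\cdots B_{J_m}$, by induction on $m$. Put $\mathfrak a=\prod_{l<m}B_{J_l}$ and $\mathfrak b=B_{J_m}$. The ideal $\mathfrak a+\mathfrak b$ has the same radical as $\prod_{l<m}B_{J_l\cup J_m}$. So induction applies to the outer terms of the Mayer–Vietoris sequence
$$H^i_{\mathfrak a}(M)\oplus H^i_{\mathfrak b}(M)\to H^i_{\mathfrak a\mathfrak b}(M)\to H^{i+1}_{\mathfrak a+\mathfrak b}(M).$$
This proves the claim. The product $B_1\cdots B_r$ gives (a). ∎

Condition (R2) involves negative twists, which lie outside the acyclic range. We reach them by resolving negative twists to the right by nef twists.

Let $D_j$ be the complex obtained from $K_j(-c_j)$ by deleting its first term and shifting:
$$D_j^p={\textstyle\bigwedge^{p+1}}V_j^*\otimes S(pc_j)\qquad(p\ge0).$$
For $\mu\in\mathbb N^r$ put $D_\mu=\bigotimes_jD_j^{\otimes\mu_j}$. Its terms are sums of modules $S(c)$ with $c\in\mathcal N$.

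The maps $S(-c_j)\to D_j$ become homotopy equivalences after inverting any monomial of $B$. So does their tensor product $S(-\mu c)\to D_\mu$. Consequently $H^i(D_\mu\otimes M)$ is $B$-torsion for $i>0$, and the sheafification of $D_\mu\otimes M$ is a right resolution of $\widetilde M(-\mu c)$.

**Lemma 2.2.** *Suppose $M$ is acyclic from $b+c_1$, and put $e_1=(1,0,\dots,0)$. Then for all $i\ge0$ and $\lambda\in\mathbb N^r$,*
$$H^i(X,\widetilde M(b-\lambda c))\cong H^i(D_{\lambda+e_1}\otimes M)_{b+c_1},\qquad H^1_B(M)_b\cong H^1(K_1\otimes M)_b.$$

*Proof.* The sheafification of $(D_{\lambda+e_1}\otimes M)(b+c_1)$ resolves $\widetilde M(b-\lambda c)$ by sums of sheaves $\widetilde M(b+c_1+c)$ with $c\in\mathcal N$. By (T3), these have no higher cohomology, and their spaces of sections are $M_{b+c_1+c}$. This gives the first isomorphism.

For $\lambda=0$ and $i=0$, it identifies $H^0(X,\widetilde M(b))$ with the $1$-cocycles of $(K_1\otimes M)_b$. The coboundaries are the image of $M_b$. Now (T3) gives the second isomorphism. ∎

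*Proof of Theorem D.* Define
$$\Phi(M)=\bigoplus_{i,j,l}H^i(K_l\otimes M)(c_j)\ \oplus\ H^1(K_1\otimes M)\ \oplus\bigoplus_{1\le|\lambda|\le\dim X}H^{|\lambda|}(D_{\lambda+e_1}\otimes M)(c_1),\tag{3}$$
where $1\le j,l\le r$ and $0\le i\le\dim V_l$. This equals $H^0(T\otimes M)$, where $T$ is the corresponding finite sum of shifted and twisted complexes. Every summand is $B$-torsion.

We must show that $M$ is $d$-regular if and only if $\Phi(M)$ vanishes on $d+\mathcal N$. Consider the condition
$$(*)\qquad M\text{ is acyclic from }d+c_j\text{ for every }j.$$
By Proposition 2.1, $(*)$ says that the first sum in (3) vanishes on $d+\mathcal N$.

Condition $(*)$ implies (R0). Conversely, $d$-regularity implies $(*)$, by (T3) and the inclusion $d+\mathcal N\subset d-\lambda c+\mathcal N$. So $d$-regularity is equivalent to $(*)$ together with (R1) and (R2).

Under $(*)$, Lemma 2.2 applies to every $b\in d+\mathcal N$. It identifies (R1) and (R2) with the vanishing on $d+\mathcal N$ of the second and third parts of (3). ∎

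## 3. Rees modules and the algorithm

As in [CHT, K, BCH], we treat all powers at once. Let $I=(f_1,\dots,f_s)$ with $\deg f_i=\gamma_i$. Put
$$A=S[t_1,\dots,t_s],\qquad L=G\times\mathbb Z,\qquad N=\bigoplus_{n\ge0}I^nM.$$
We identify $G$ with $G\times0$, and grade $A$ by $L$ with $\deg t_i=(\gamma_i,1)$. Let $t_i$ act as multiplication by $f_i$ from $I^nM$ to $I^{n+1}M$. If $M$ is finitely generated, then $N$ is a finitely generated $A$-module.

The module $\Phi(N)=\bigoplus_n\Phi(I^nM)$ is a subquotient of a finite sum of twists of $N$. It is therefore finitely generated over $A$. By Theorem D,
$$Z:=\{(d,n):n\ge0,\ d\notin\operatorname{reg}(I^nM)\}=\operatorname{Deg}\Phi(N)-\mathcal N.$$

Let $z_i$ run through all variables of $A$, and put $w_i=\deg z_i$. For a prime $\mathfrak p\subset A$, let $\Lambda(\mathfrak p)$ be the monoid generated by $\{w_i:z_i\notin\mathfrak p\}$, and let $\omega(\mathfrak p)$ be its real cone. If $\mathfrak p$ is homogeneous, then $\operatorname{Deg}(A/\mathfrak p)=\Lambda(\mathfrak p)$, since $A/\mathfrak p$ is a domain.

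A graded prime filtration of $\Phi(N)$ now gives a finite union
$$Z=\bigcup_\beta\big(u_\beta+\Lambda(\mathfrak q_\beta)-\mathcal N\big),\qquad u_\beta\in L,\quad\mathfrak q_\beta\in\operatorname{Supp}_AN,\quad B\subset\mathfrak q_\beta.\tag{4}$$
The inclusion $B\subset\mathfrak q_\beta$ holds because $\Phi(N)$ is $B$-torsion.

*Proof of Theorem C.* By [GS], the semilinear sets are exactly the sets definable in Presburger arithmetic, the first-order theory of $(\mathbb Z,+,<)$. A defining formula can be converted effectively into a semilinear description.

For parts 1 and 2, let $N$ be $M$ or the multi-Rees module $\bigoplus I_1^{n_1}\cdots I_p^{n_p}M$, respectively. It is finitely generated over a graded polynomial extension of $S$. The algorithm has three steps.

1. Using Gröbner bases, compute a graded presentation of $N$, and then a presentation $\Phi(N)=E/U$ with $E$ free.
2. Compute an initial module of $U$. The monomials of $E$ outside it form a homogeneous basis of $\Phi(N)$. Their exponents are described by a Boolean combination of finitely many inequalities. This gives a Presburger formula for $\operatorname{Deg}\Phi(N)$.
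3. Subtract $\mathcal N$ and take the complement. Both operations are expressible in Presburger arithmetic.

Theorem D shows that the result is the required set. For an ideal sheaf $\widetilde I$, apply the algorithm to $I:B^\infty=\bigoplus_bH^0(X,\widetilde I(b))$. This module has $H^0_B=H^1_B=0$, so its regularity is that of the sheaf.

For part 3, return to $N=\bigoplus I^nM$ and put $C=T\otimes M$. Let $H_n$ be the image of $H^0(I^nC)\to H^0(C)$, and let $W_n$ be the kernel of $H^1(I^nC)\to H^1(C)$. There is an exact sequence
$$0\to H_0/H_n\to\Phi(M/I^nM)\to W_n\to0.$$
Hence
$$\operatorname{Deg}\Phi(M/I^nM)=\operatorname{Deg}W_n\cup\bigcup_{0\le i<n}\operatorname{Deg}(H_i/H_{i+1}).$$
The $A$-module $\bigoplus W_n$ is a submodule of $H^1(T\otimes N)$, and $\bigoplus H_n/H_{n+1}$ is a quotient of $H^0(T\otimes N)$. Both are finitely generated, so their degree sets are semilinear. The last display is thus Presburger definable jointly in the degree and $n$. Apply Theorem D. ∎

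Being a minimal element is also a Presburger condition. One can therefore decide whether $\operatorname{reg}M$ has finitely many minimal elements, and list them if so.

## 4. Proof of Theorem A

Assume the hypotheses of Theorem A and keep the notation of §3.

### The polyhedron

Call $\mathfrak p\in\operatorname{Supp}_AN$ *relevant* if it contains neither $B$ nor $(t)=(t_1,\dots,t_s)$. Since $H^0_B(N)=0$, no minimal prime of $N$ contains $B$. Since $I^nM\ne0$ for all $n$, some minimal prime of $N$ does not contain $(t)$. So relevant primes exist. Define
$$\sigma=\bigcap_{\mathfrak p\text{ relevant}}\omega(\mathfrak p)\subset L_{\mathbb R},\qquad P=\{b\in G_{\mathbb R}:(b,1)\in\sigma\}.\tag{5}$$
Only finitely many distinct cones occur in the intersection. Thus $\sigma$ is a pointed rational polyhedral cone contained in $G_{\mathbb R}\times\mathbb R_{\ge0}$.

Let $\mathfrak p$ be relevant. By (T1), for each $c\in\mathcal N$ some monomial of $S_c$ lies outside $\mathfrak p$. So $\omega(\mathfrak p)$ contains $\mathcal N$. It also contains some $(\gamma_i,1)$. Hence $\sigma$ contains $\mathcal N$ and every $(b,1)$ with $b\ge\gamma_i$ for all $i$. It follows that $\sigma$ and $P$ are full-dimensional and that $P+\mathcal N_{\mathbb R}=P$.

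**Lemma 4.1.** *If $d\in\operatorname{reg}(I^nM)$, then $(d,n)\in\sigma$.*

*Proof.* Put $E=I^nM$. We first recall Mumford's argument (compare [MS, Theorem 5.4]). For $b\in d+\mathcal N$ we have $E_b=H^0(X,\widetilde E(b))$, by (R1) and $H^0_B(E)=0$. The Koszul complex
$$\cdots\to{\textstyle\bigwedge^2}V_j\otimes\widetilde E(b-c_j)\to V_j\otimes\widetilde E(b)\to\widetilde E(b+c_j)\to0$$
is exact, and $H^i(X,\widetilde E(b-ic_j))=0$ for $i\ge1$. Hence $V_jE_b=E_{b+c_j}$. By induction, $E_{d+c}=S_cE_d$ for all $c\in\mathcal N$.

Let $\mathfrak p$ be relevant, with residue field $k(\mathfrak p)$. By Nakayama's lemma, some generator $g$ of $M$ has nonzero image in $N\otimes_Ak(\mathfrak p)$. Choose $t_i\notin\mathfrak p$, and write $(d',n)$ for the degree of $t_i^ng$. Choose $c\in\mathcal N$ with $d+c-d'\in\mathcal N$, and a monomial $m\notin\mathfrak p$ of degree $d+c-d'$.

The element $mt_i^ng\in E_{d+c}=S_cE_d$ has nonzero image in $N\otimes k(\mathfrak p)$. So some element of $E_d=N_{(d,n)}$ has nonzero image. This space is spanned by products $m'g'$, with $m'$ a monomial of $A$ and $g'$ a generator of $M$. For one such product, $m'\notin\mathfrak p$. As $\deg g'$ is nef, we obtain $(d,n)\in\omega(\mathfrak p)$. ∎

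### The obstructions lie along faces

The next lemma is a Hilbert–Mumford type argument, familiar from variation of GIT quotients. The cones $\omega(\mathfrak p)$ are the orbit cones of [BH].

**Lemma 4.2.** *Let $\mathfrak q\in\operatorname{Supp}_AN$ contain $B$ but not $(t)$. There is a nonzero homomorphism $\ell:L\to\mathbb Z$ such that*
$$\ell\ge0\text{ on }\sigma,\qquad\ell\le0\text{ on }\omega(\mathfrak q),\qquad\sigma\cap\ker\ell_{\mathbb R}\subset\omega(\mathfrak q).$$

*Proof.* Choose a minimal prime $\mathfrak p_0\subset\mathfrak q$ of $N$. It is relevant, so $\mathfrak p_0\neq\mathfrak q$. Let $Q$ be the fraction field of $A/\mathfrak p_0$, and write $\bar f$ for the image of $f\in A$ in $Q$.

The Noetherian local domain $(A/\mathfrak p_0)_{\mathfrak q}$ is not a field. It is therefore dominated by a discrete valuation ring $O$ with fraction field $Q$. Let $v$ be the valuation, with $v(0)=\infty$. Then
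$$v(\bar z_i)\ge0,\quad\text{with equality if and only if }z_i\notin\mathfrak q.\tag{6}$$

Since $B\not\subset\mathfrak p_0$, the elements $\bar x_i$ define a $Q$-point of $\widehat X$. Its image in $X$ extends to an $O$-point, because $X$ is proper. By (T2), this $O$-point lifts to $\widehat X$, and the lift differs from the original $Q$-point by an element $\chi\in\operatorname{Hom}(G,Q^*)$. Thus $(\chi(\deg x_i)\bar x_i)_i$ is an $O$-point of $\widehat X$.

Some $\bar t_i$ is nonzero. We can therefore extend $\chi$ to $L$, choosing $\chi(0,1)$ so that
$$\min_iv\big(\chi(\deg t_i)\bar t_i\big)=0.$$
The rule $\varphi(f)=\chi(\deg f)\bar f$, for homogeneous $f$, defines a ring homomorphism $\varphi:A\to O$. It kills the homogeneous ideal $\operatorname{ann}N$. So the preimage $\mathfrak p$ of the maximal ideal of $O$ lies in $\operatorname{Supp}N$. By construction, $\mathfrak p$ is relevant.

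Put $\ell=-v\circ\chi$. Computing $v(\varphi(z_i))$ gives
$$\ell(w_i)\le v(\bar z_i),\quad\text{with equality if and only if }z_i\notin\mathfrak p.\tag{7}$$
From (6) and (7) we obtain two implications.

- If $z_i\notin\mathfrak q$, then $\ell(w_i)\le0$.
- If $z_i\notin\mathfrak p$, then $\ell(w_i)\ge0$, and equality forces $z_i\notin\mathfrak q$.

So $\ell\le0$ on $\omega(\mathfrak q)$ and $\ell\ge0$ on $\omega(\mathfrak p)\supset\sigma$. An element of $\sigma\cap\ker\ell_{\mathbb R}$ is a nonnegative combination of those $w_i$ with $z_i\notin\mathfrak p$ and $\ell(w_i)=0$. It therefore lies in $\omega(\mathfrak q)$.

Finally, if $\ell=0$, every variable outside $\mathfrak p$ is outside $\mathfrak q$. This is impossible, because the monomial ideal $B$ is contained in $\mathfrak q$ but not in $\mathfrak p$. ∎

**Lemma 4.3.** *Let $\Lambda\subset L$ be a finitely generated monoid whose real cone meets $\sigma$ in a face $\tau$ of $\sigma$, and let $u\in L$. For every sufficiently divisible $h\ge1$, the set $(u+\Lambda)\cap\sigma$ is a finite, possibly empty, union of translates of $\tau\cap hL$.*

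*Proof.* Let $g_1,\dots,g_m$ generate $\Lambda$. The vectors $\nu\in\mathbb N^m$ with $u+\sum\nu_ig_i\in\sigma$ are the lattice points of a rational polyhedron. By Gordan's lemma, they form a finite union of translates of the finitely generated monoid $\{\nu\in\mathbb N^m:\sum\nu_ig_i\in\sigma\}$. Hence $(u+\Lambda)\cap\sigma$ is a finite union of translates of the finitely generated monoid $\Gamma=\Lambda\cap\sigma=\Lambda\cap\tau$.

Each of the finitely many generators of $\tau\cap L$ lies in the cone of $\Lambda$, so has a positive multiple in $\Gamma$. For sufficiently divisible $h$ we therefore have
$$h\Gamma\subset\tau\cap hL\subset\Gamma.$$
Since $\Gamma$ is finitely generated, $\Gamma=\Gamma_0+h\Gamma$ for a finite subset $\Gamma_0\subset\Gamma$. It follows that $\Gamma=\Gamma_0+(\tau\cap hL)$. ∎

### Conclusion of the proof

By Lemma 4.1, $d\in\operatorname{reg}(I^nM)$ if and only if $(d,n)\in\sigma\setminus Z$. We intersect each term of (4) with $\sigma$.

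If $(t)\subset\mathfrak q_\beta$, the term involves only one value of $n$, and we discard it. Otherwise take $\ell$ from Lemma 4.2. Since $\mathcal N\subset\sigma$, the form $\ell$ is nonpositive on $\omega(\mathfrak q_\beta)-\mathcal N_{\mathbb R}$. Therefore
$$\sigma\cap\big(\omega(\mathfrak q_\beta)-\mathcal N_{\mathbb R}\big)=\sigma\cap\ker\ell_{\mathbb R}.$$
This is a proper face of $\sigma$, because $\sigma$ is full-dimensional and $\ell\ne0$.

Apply Lemma 4.3 to each of the remaining monoids $\Lambda(\mathfrak q_\beta)-\mathcal N$, with a common $h$. Apart from finitely many values of $n$, the set $Z\cap\sigma$ is a finite union of sets
$$(d_\alpha,n_\alpha)+(\tau_\alpha\cap hL),\qquad\tau_\alpha=\sigma\cap\ker(\ell_\alpha)_{\mathbb R}.\tag{8}$$
Those with $\tau_\alpha\subset G_{\mathbb R}\times0$ again involve only one value of $n$, and we discard them.

For the others, $F_\alpha=\{b:(b,1)\in\tau_\alpha\}$ is a nonempty proper face of $P$. At height $n>n_\alpha$, the set (8) is empty unless $h$ divides $n-n_\alpha$. In that case it equals $d_\alpha+((n-n_\alpha)F_\alpha\cap hG)$. This proves (1).

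Each remaining $\ell_\alpha$ is nonzero and vanishes at a point of height one, so its restriction to $G$ is nonzero. This restriction is nonnegative on $\mathcal N$, hence positive on ample classes. Choose an ample $a$ with $\ell_\alpha(a,0)>\ell_\alpha(d_\alpha,n_\alpha)$ for all $\alpha$. Then $(a,0)+\sigma$ lies in $\sigma$ and misses every set (8). This proves (2).

The cone $\mathcal N_{\mathbb R}$ contains a translate of a fundamental parallelepiped of $G$. So for every $x\in nP$, the set $x+a+\mathcal N_{\mathbb R}$ contains a lattice point whose distance from $x$ is bounded independently of $x$ and $n$. By (2), for $n\gg0$,
$$\text{every point of }nP\text{ is within a fixed distance of }\operatorname{reg}(I^nM).\tag{9}$$
Together with $\operatorname{reg}(I^nM)+\mathcal N_{\mathbb R}\subset nP$, this gives the Hausdorff estimate. ∎

When $X$ is a projective space, every $\mathfrak q_\beta$ contains all the $x_i$. Then (4) expresses the largest non-regular degree, for $n\gg0$, as a maximum of finitely many linear functions of $n$. This recovers the classical theorem.

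## 5. Proof of Corollary B

**Part 1.** Here $N$ is the Rees algebra of $I$. Since $I\ne0$, the blowup $\operatorname{Proj}N\to\operatorname{Spec}S$ is surjective. So every prime of $S$ not containing $B$ is the contraction of a relevant prime. The recession cone of $P$ is
$$\sigma\cap G_{\mathbb R}=\bigcap_{\mathfrak p\text{ relevant}}\operatorname{cone}\{\deg x_i:x_i\notin\mathfrak p\},$$
and this equals $\mathcal N_{\mathbb R}$ by (T1).

**Part 2.** Write $\sigma=\{\psi_1\ge0,\dots,\psi_m\ge0\}$ with integral linear forms $\psi_i$. Each set (8) is defined by a congruence modulo $hL$ and by conditions $\psi_i=\text{constant}$ or $\psi_i\ge\text{constant}$. So there is $e\ge1$ such that, for $n\gg0$, whether $d\in\operatorname{reg}(I^n)$ depends only on the class of $(d,n)$ modulo $hL$ and the numbers $\min(\psi_i(d,n),e)$.

Every $d\in nP$ can be written as $x+\sum\theta_jc_j$, with $x$ in a bounded face of $nP$ and real $\theta_j\ge0$. Indeed, from a point of an unbounded face we can subtract a recession vector of that face until we reach a smaller face, and repeat.

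Suppose $d\in\operatorname{reg}(I^n)$ and $\theta_j\ge h+e$ for some $j$. For each $i$, either $\psi_i(c_j,0)=0$, or both $\psi_i(d,n)$ and $\psi_i(d-hc_j,n)$ are at least $e$. Hence $d-hc_j\in\operatorname{reg}(I^n)$, and $d$ is not minimal. All minimal elements thus lie within a fixed distance of the bounded faces of $nP$. There are $O(n^\kappa)$ of them.

For the lower bound, let $F$ be a bounded face of dimension $\kappa$. Choose a linear form $\psi$ on $G_{\mathbb R}$ whose minimum on $P$ is attained exactly on $F$. Since $F$ is bounded, $\psi$ is positive on $\mathcal N_{\mathbb R}\setminus\{0\}$.

Given $x\in nF$, use (9) to choose $d\in\operatorname{reg}(I^n)$ within a fixed distance of $x$. Every $d'\le d$ in $\operatorname{reg}(I^n)$ satisfies
$$0\le\psi(d-d')\le\psi(d)-\psi(x).$$
So $d-d'$ lies in a fixed finite subset of $\mathcal N$. In particular, there is a minimal element within a fixed distance of $x$. Thus balls of fixed radius centred at the minimal elements cover $nF$. Their number is at least a positive constant times $n^\kappa$.

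The pairs $(d,n)$ with $d$ minimal in $\operatorname{reg}(I^n)$ form a Presburger set, by Theorem C. The cardinality of a one-parameter Presburger family of finite sets is eventually a quasi-polynomial [W].

**Part 3.** Take all $\gamma_i=\gamma$. Each term of (4) either involves only one value of $n$, or has the form $u+\Lambda_0+\mathbb N(\gamma,1)$ with $\Lambda_0\subset G$. For large $n$, the slice of $Z$ at height $n+1$ is therefore the slice at height $n$ translated by $\gamma$. ∎

## 6. Examples

Let $X=\mathbb P^1\times\mathbb P^1$ and $S=k[x_0,x_1,y_0,y_1]$. Suppose $I$ contains a power of $B$. Then $\widetilde{I^n}=\mathcal O_X$, whose regularity is $\mathbb N^2$, and $H^1_B(I^n)=S/I^n$. Hence
$$\operatorname{reg}(I^n)=\{(a,b)\in\mathbb N^2:S_{(a,b)}\subset I^n\}.$$
For every such ideal, the Seshadri region of $\widetilde I$ is the whole quadrant.

**Example 6.1 (a non-integral vertex).** Let $I=(x_0^3,\ x_0x_1,\ x_1^2,\ x_0y_0,\ x_0y_1)$. We claim that
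$$\operatorname{reg}(I^n)=\{(a,b)\in\mathbb N^2:a\ge2n,\ a+2b\ge3n\}.$$
Setting $x_0=0$ shows that the first inequality is necessary. Setting $x_1=0$ shows the same for the second.

Conversely, take a monomial whose degree satisfies both inequalities, with $n\ge1$. If it involves $x_1$, divide it by $x_0x_1$ or $x_1^2$. Otherwise divide it by some $x_0y_j$ if $b>0$, and by $x_0^3$ if $b=0$. In each case the quotient satisfies the inequalities for $n-1$. The claim follows by induction.

So $P$ has vertices $(3,0)$ and $(2,\tfrac12)$, whereas the classical slope is always an integer. The region $\operatorname{reg}(I^n)$ has $\lceil n/2\rceil+1$ minimal elements. Thus "quasi-polynomial" cannot be replaced by "polynomial" in Corollary B.

**Example 6.2 (a periodic layer).** Let $I=(x_0,x_1)^2+(y_0,y_1)^2$. Then
$$\operatorname{reg}(I^n)=\{(a,b)\in\mathbb N^2:\lfloor a/2\rfloor+\lfloor b/2\rfloor\ge n\}.$$
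Here $P=\{a,b\ge0,\ a+b\ge2\}$. If $F$ is its bounded edge, then
$$\operatorname{reg}(I^n)=(nP\cap\mathbb Z^2)\setminus\Big((1,1)+\big((n-1)F\cap2\mathbb Z^2\big)\Big).$$
Every second lattice point of the edge $nF$ is missing. So the congruence conditions in Theorem A cannot be dropped.

## References

- **[BCH]** A. Bagheri, M. Chardin, H. T. Hà, *The eventual shape of Betti tables of powers of ideals*, Math. Res. Lett. 20 (2013); arXiv:1110.0383.
- **[BH]** F. Berchtold, J. Hausen, *GIT equivalence beyond the ample cone*, Michigan Math. J. 54 (2006).
- **[BCS1]** J. Bruce, L. Cranton Heller, M. Sayrafi, *Characterizing multigraded regularity and virtual resolutions on products of projective spaces*, Adv. Math. 500 (2026), 111049.
- **[BCS2]** J. Bruce, L. Cranton Heller, M. Sayrafi, *Bounds on multigraded regularity*, arXiv:2208.11115.
- **[BCSS]** J. Bruce, L. Cranton Heller, M. Sayrafi, A. Seceleanu, *Seshadri regions and the asymptotic shape of multigraded regularity*, arXiv:2512.05289.
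- **[CH]** M. Chardin, R. Holanda, *Multigraded Tor and local cohomology*, arXiv:2211.14357.
- **[CLS]** D. Cox, J. Little, H. Schenck, *Toric Varieties*, Amer. Math. Soc., 2011.
- **[CEL]** S. D. Cutkosky, L. Ein, R. Lazarsfeld, *Positivity and complexity of ideal sheaves*, Math. Ann. 321 (2001).
- **[CHT]** S. D. Cutkosky, J. Herzog, N. V. Trung, *Asymptotic behaviour of the Castelnuovo–Mumford regularity*, Compositio Math. 118 (1999).
- **[EMS]** D. Eisenbud, M. Mustață, M. Stillman, *Cohomology on toric varieties and local cohomology with monomial supports*, J. Symbolic Comput. 29 (2000).
- **[GS]** S. Ginsburg, E. Spanier, *Semigroups, Presburger formulas, and languages*, Pacific J. Math. 16 (1966).
- **[HS]** H. T. Hà, B. Strunk, *Minimal free resolutions and asymptotic behavior of multigraded regularity*, arXiv:math/0606312.
- **[K]** V. Kodiyalam, *Asymptotic behaviour of Castelnuovo–Mumford regularity*, Proc. Amer. Math. Soc. 128 (2000).
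- **[MS]** D. Maclagan, G. G. Smith, *Multigraded Castelnuovo–Mumford regularity*, J. Reine Angew. Math. 571 (2004).
- **[W]** K. Woods, *Presburger arithmetic, rational generating functions, and quasi-polynomials*, J. Symb. Log. 80 (2015).
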